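# Characterization of Gaussianity by the Minkowski Tensors of Filtered Random Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The level sets of a stationary Gaussian random field obey geometric relations that do not depend on its covariance function. Their anisotropy is the same at all thresholds, their Minkowski tensors of odd rank vanish, and the tensor of rank two predicts those of higher rank. These relations have been proposed as a test of Gaussianity, but so far they were only known to be necessary.

Here, we prove that each of them is also sufficient once the field is passed through linear filters. An ergodic field in any dimension $d\ge2$ is Gaussian as soon as one relation holds for all filters in an arbitrarily small open set. It is enough to compare rank two at two thresholds, to check one component of rank three at one threshold, or to compare ranks two and four at one threshold. Besides ergodicity, we only require a finite variance and a spectral condition that holds for every field with a spectral density. We also obtain a statistic of a single sample that converges to zero if and only if the field is Gaussian.

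## 1. Shape analysis as a probe of Gaussianity

Whether a random pattern is Gaussian decides whether its two-point function tells the whole story. The question is often approached through the shape of level sets. Minkowski tensors (MTs) are well suited to this approach, since they record how the normals of an interface are distributed [2].

Klatt, Hörmann and Mecke [1] computed the interfacial MTs of all ranks for anisotropic Gaussian fields. They found that the degree and direction of anisotropy are independent of the threshold, that odd ranks vanish, and that rank two determines all higher ranks. They suggested the last relation as a model-free null hypothesis test.

Related work concerns the estimation of anisotropy, from the contour method of Cabaña [3] to curvature densities [4]. Azaïs, Dalmao and De Castro [5] recover the covariance of the gradient from the tensor of rank two in any dimension. Dare [6] shows that this tensor and its curvature-weighted analogs determine a unique ellipsoid. To our knowledge, no converse has been established that leads from the tensor relations back to Gaussianity.

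For the field alone, such a converse is false. Any increasing function of a Gaussian field has the same family of level sets, and so it satisfies all the relations. However, linear filtering preserves Gaussianity, and the relations must therefore also hold for every filtered field.

Here, we show that this requirement characterizes Gaussian fields; see the theorem in Sec. 2.3. Every non-Gaussian field in our class violates each relation after a filtering that changes the field arbitrarily little in mean square. In Sec. 3, we show that filtering can imitate the addition of independent Gaussian noise. In Sec. 4, we vary this noise to extract Gaussianity from ranks two, three and four. Section 5 discusses the assumptions and the detection from one sample. The appendices contain the longer estimates.

Several steps have predecessors. The random-projection test [7] also uses filters, but it examines the one-point distribution of the filtered process, which the normals of a level set do not reveal. Our imitation of noise adapts the Gaussian limit of typical projections, and its proof by two independent copies [8, 9]. Rank three is related to the fact that time reversibility essentially singles out the Gaussian among linear processes [10, 11]; we assume no linear structure. The final heat-flow step for rank two is a version of an argument on conditional dissipation in turbulent mixing [12, 13].

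## 2. Background on filters and Minkowski tensors

### 2.1. Stationary fields and their filters

Let $F$ be a real, measurable, stationary and ergodic random field on $\mathbb R^d$, $d\ge2$. We take it to be centered and mean-square continuous, with finite variance. Its spectral measure $\mu$ is defined by $\mathbb E[F(x)F(0)]=\int e^{ik\cdot x}\mu(dk)$. We always assume:

- **(A1)** $\mu$ has no atoms.
- **(A2)** No non-zero quadratic form $q(k)$ vanishes $\mu$-almost everywhere.

For one statement, we strengthen (A2) to:

- **(A3)** No non-zero polynomial $c+q(k)$, with $q$ a quadratic form, vanishes $\mu$-almost everywhere.

All three hold if $F$ has a non-zero spectral density. The spectra of the random waves in [1], with finite anisotropy parameter, satisfy (A1) and (A2).

Let $\mathcal H$ be the real Hilbert space of all $g\in L^2(\mu)$ with $g(-k)=\overline{g(k)}$, with norm $\|g\|$. The spectral representation is a linear isometry $Z:\mathcal H\to L^2(\mathbb P)$ with $Z(e^{ik\cdot x})=F(x)$. We write $\chi(g)=\mathbb E e^{iZ(g)}$.

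A *filter* is a real integrable function $\phi$ whose Fourier transform $\hat\phi$ has compact support. The filtered field
$$F_\phi(x)=(F*\phi)(x)=Z(e^{ik\cdot x}\hat\phi)$$
has smooth realizations, because $F_\phi=F_\phi*\kappa$ for any Schwartz function $\kappa$ with $\hat\kappa=1$ on the support of $\hat\phi$. Open sets of filters refer to the seminorm
$$\|\phi\|:=\|\hat\phi\|=\big(\mathbb E F_\phi(0)^2\big)^{1/2}.$$
Let $\mathcal S$ be the space of filters with $\hat\phi\in C_c^\infty(\mathbb R^d\setminus\{0\})$. By (A1), their transforms are dense in $\mathcal H$.

We average with the probability densities $\omega_R(z)=c_dR^{-d}(1+|z|/R)^{-2d-2}$, $R\ge1$. For an integrable stationary field $f$ derived from $F$, the mean ergodic theorem gives
$$\int\omega_R(z)f(az)\,dz\to\mathbb Ef(0)\quad\text{in }L^1\qquad(R\to\infty,\ a\neq0).\tag{1}$$
If $C$ is the covariance function of a filtered field, then (A1) and Wiener's lemma give
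$$\int\omega_R(z)C(z)^2dz\to0,\qquad\iint\omega_R(z)\omega_R(z')C(z-z')^2dz\,dz'\to0.\tag{2}$$

### 2.2. Minkowski tensor densities

Let $Q$ be the closed unit cube. For $f\in C^1(Q)$ and a continuous function $h$ on $\mathbb S^{d-1}$, set
$$N_\rho(f;h)=\int_{\{x\in\operatorname{int}Q:\ f(x)=\rho,\ \nabla f(x)\ne0\}}h\!\left(-\frac{\nabla f}{|\nabla f|}\right)dS .$$
Write $\tilde h(v)=|v|h(v/|v|)$, with $\tilde h(0)=0$. The formal threshold $\rho=*$ denotes integration over all thresholds. By the coarea formula,
$$N_*(f;h):=\int_{\mathbb R}N_\rho(f;h)\,d\rho=\int_Q\tilde h(-\nabla f)\,dx .$$
We define
$$\Psi_\phi(\rho;h)=\mathbb EN_\rho(F_\phi;h),\qquad w^s_\phi(\rho)=\Psi_\phi(\rho;u^s),$$
where $u^s$ is the $s$-th tensor power of $u$. Thus $w^s_\phi$ is the MT density $w_1^{0,s}$ of [1] for the field $F_\phi$, and $w^0_\phi$ is its specific surface.

We use the following Kac–Rice formula [14, Theorems 2.2 and 7.1]. Let $Y$ be a Gaussian field with $C^1$ realizations and positive variance, not necessarily centered or stationary. If $p_{Y(x)}$ is the density of $Y(x)$, then
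$$\mathbb EN_\rho(Y;h)=\int_Q\mathbb E\big[\tilde h(-\nabla Y(x))\mid Y(x)=\rho\big]\,p_{Y(x)}(\rho)\,dx.\tag{3}$$

### 2.3. The Gaussian relations and their converse

Let $\gamma_\tau$ be the centered normal density with variance $\tau$. Let $W_A$ be a centered Gaussian vector with covariance matrix $A\ge0$, independent of $F$. For even $s$, put $M_s(A)=\mathbb E[|W_A|^{1-s}W_A^s]$.

If $F$ is Gaussian and $\|\phi\|>0$, then Eq. (3) gives the result of [1]:
$$w^s_\phi(\rho)=\begin{cases}\gamma_{\|\phi\|^2}(\rho)\,M_s\big(\operatorname{Cov}\nabla F_\phi(0)\big),&s\text{ even},\\0,&s\text{ odd}.\end{cases}\tag{4}$$
If $\|\phi\|=0$, all tensors vanish.

The set $\mathcal G=\{M_4(A):A\ge0\}$ is a cone. It is closed because $M_4$ is continuous and proper. The trace of $M_4(A)$ is $M_2(A)$, which determines $A$ (see [5, 6] and Sec. 4.3). Hence a tensor of rank four lies in $\mathcal G$ exactly when it equals the Gaussian prediction from its trace.

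Fix real thresholds with $|\rho_1|\ne|\rho_2|$, $\rho_3\ne0$ and $\rho_4$ arbitrary. Fix also a non-zero homogeneous harmonic cubic $H$, for example $u_1^3-3u_1u_2^2$. We consider four relations:

- **(R2)** $w^2_\phi(\rho_1)$ and $w^2_\phi(\rho_2)$ are linearly dependent.
- **(R3)** $\Psi_\phi(\rho_3;H)=0$, that is, one irreducible component of $w^3_\phi(\rho_3)$ vanishes.
- **(R4)** $w^4_\phi(\rho_4)\in\mathcal G$.
- **(R4\*)** $w^4_\phi(*)\in\mathcal G$.

A relation counts as satisfied if the specific surface at one of its thresholds is infinite. Violations therefore always involve finite tensors.

**Theorem.** *Assume (A1) and (A2), and choose one of the relations (R2), (R3), (R4\*). The following are equivalent:*

1. *$F$ is Gaussian.*
2. *The relation holds for every filter.*
3. *The relation holds for every filter in some non-empty open set $U$.*

*Under (A3), the same is true for (R4), including the nodal case $\rho_4=0$.*

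Equation (4) shows that 1 implies 2, and 2 trivially implies 3. From now on, we assume 3 and prove 1.

## 3. Gaussian perturbations of general random fields

For $\phi\in\mathcal S$, write $X=F_\phi(0)$ and $V=\nabla F_\phi(0)$. Suppose we add to $F_\phi$ an independent, centered, stationary Gaussian field with variance $\tau$ and gradient covariance $\Sigma$. Conditioning on $F$ in Eq. (3) shows that the densities of the sum are
$$L(\rho;h)=\mathbb E\big[\gamma_\tau(\rho-X)\,\tilde h(-V-W_\Sigma)\big],\qquad L(*;h)=\mathbb E\,\tilde h(-V-W_\Sigma).\tag{5}$$
Note that $L(\rho;h)$ is an entire function of $\rho$.

The key point is that these densities can be approached by filtering $F$ itself.

**Proposition 1.** *Let $\phi,\psi\in\mathcal S$, with $\hat\psi\ne0$ on the support of $\hat\phi$. Put $\tau=\|\psi\|^2$ and $\Sigma=\int kk^{T}|\hat\psi|^2d\mu$, and suppose that $\Sigma$ is positive definite. For any finitely many $\rho\in\mathbb R\cup\{*\}$ and continuous $h$, there are filters $\phi_n$ with finite specific surface at these thresholds such that*
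$$\|\phi_n-\phi\|^2\le2\tau,\qquad\Psi_{\phi_n}(\rho;h)\to L(\rho;h).$$

The proof is given in Appendix A. It allows us to transfer the relations to a whole open set of noise parameters.

**Lemma 2.** *Let $\phi\in U\cap\mathcal S$. There is an open ball $O$ of positive definite matrices with the following property. For each $\Sigma\in O$, there is a $\tau>0$ such that $L$ obeys the chosen relation, also when its thresholds are multiplied by any $t$ close to $1$. Under (A3), $\tau$ can be any number in an open interval $I$ that does not depend on $\Sigma$.*

*Proof.* Choose $\psi_0\in\mathcal S$ with $\hat\psi_0>0$ on an annulus that contains the support of $\hat\phi$. For a large annulus, $|\hat\psi_0|^2\mu$ still satisfies (A2), respectively (A3). Indeed, the polynomials in question that vanish almost everywhere on growing annuli form decreasing finite-dimensional spaces with trivial intersection. Rescale $\psi_0$ so that the ball of radius $3\|\psi_0\|$ around $\phi$ lies in $U$.

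Set $\hat\psi=\hat\psi_0\sqrt{1+c+q(k)}$ for small $c$ and $q$. Then $(\tau,\Sigma)$ is an affine function of $(c,q)$, whose linear part is the Gram matrix of the monomials $1,k_ik_j$. Under (A3), it is invertible. Under (A2), the map $q\mapsto\Sigma$ with $c=0$ is invertible. Moreover, $\Sigma>0$ by (A2).

For $t$ close to $1$, apply Proposition 1 to $(\phi/t,\psi/t)$. The resulting filters lie in $U$, and their densities at threshold $\rho$ converge to the value $L(t\rho;h)$ that belongs to $(\phi,\psi)$. Each relation is a closed condition, so it passes to the limit. ∎

We will use the dependence on $\Sigma$ in two ways. The first is a uniqueness statement, proved in Appendix B.

**Lemma 3.** *Let $h$ be a non-zero homogeneous harmonic polynomial of degree $\ell\in\{0,3\}$. Let $\nu$ be a finite complex measure on $\mathbb R^d$ with finite first absolute moment, and put $\hat\nu(b)=\int e^{ib\cdot v}\nu(dv)$. If $\int\mathbb E\tilde h(v+W_\Sigma)\,\nu(dv)=0$ for all $\Sigma$ in a non-empty open set of positive definite matrices, then $\hat\nu(b)+(-1)^\ell\hat\nu(-b)=0$ for all $b$.*

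The second is a formula for the derivative. Let $P_s$ be the space of homogeneous polynomials of degree $s$. We identify symmetric matrices with $P_2$ via $\Sigma[\theta]=\theta\cdot\Sigma\theta$. For $p\in P_s$ with $s$ even, let
$$h_p(u)=\int_{\mathbb S^{d-1}}p(\theta)\,|\theta\cdot u|\,d\theta .$$
By the Funk–Hecke theorem, $h_p$ is on the sphere a linear combination of the components of $u^s$. For $\nu$ as in Lemma 3, define
$$T_\nu(\Sigma;p)=\int\mathbb E\tilde h_p(v+W_\Sigma)\,\nu(dv).$$
This is a smooth function of $\Sigma>0$. For a standard normal variable $\zeta$, we have $\partial_s\mathbb E|x+\sqrt s\,\zeta|=\gamma_s(x)$. The derivative of $T_\nu$ in the direction $q\in P_2$ is therefore
$$\partial_qT_\nu(\Sigma;p)=\int_{\mathbb S^{d-1}}p\,q\,\lambda_\nu\,d\theta,\qquad\lambda_\nu(\theta)=\int\gamma_{\Sigma[\theta]}(\theta\cdot v)\,\nu(dv).\tag{6}$$
Thus, *the derivative depends on $p$ and $q$ only through the product $pq$.*

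Finally, we need to pass from an open set of filters to the entire field. Call $g\in\mathcal H$ *good* if $|Z(g)|$ is distributed as the modulus of a centered normal variable.

**Lemma 4.** *Let $\mathcal E$ be a dense subspace of $\mathcal H$, and let $g_0\in\mathcal E$. Suppose that for each $g\in\mathcal E$, the element $g_0+\varepsilon g$ is good for all small $|\varepsilon|$. Then $F$ is Gaussian.*

*Proof.* All moments of $Z(g)$ are finite. Both sides of
$$\mathbb EZ(g_0+\varepsilon g)^{2m}=(2m-1)!!\,\|g_0+\varepsilon g\|^{2m}$$
are polynomials in $\varepsilon$, and their top coefficients show that $g$ is good. By density, $\operatorname{Re}\chi(g)=e^{-\|g\|^2/2}$ on all of $\mathcal H$.

For $\phi\in\mathcal S$, write $\chi(\hat\phi)=e^{-\|\phi\|^2/2}+i\beta$. By Eq. (1),
$$\int\omega_R(y)\,\mathbb Ee^{i(F_\phi(0)+F_\phi(y))}\,dy\to\chi(\hat\phi)^2 .$$
The real part of the left side is $\int\omega_R(y)e^{-\|\phi\|^2-C(y)}dy$, where $C$ is the covariance of $F_\phi$. It tends to $e^{-\|\phi\|^2}$ by Eq. (2). The real part of the right side is $e^{-\|\phi\|^2}-\beta^2$. Hence $\beta=0$, and $\chi(g)=e^{-\|g\|^2/2}$ on $\mathcal H$. ∎

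## 4. Gaussianity from tensors of low rank

For $\phi\in\mathcal S$ and real $a$, we write $\nu_a(dv)=\mathbb E[e^{iaX};V\in dv]$.

### 4.1. Rank two at two thresholds

Assume (R2), say with $|\rho_1|<|\rho_2|$. Fix $\phi\in U\cap\mathcal S$, and take $\Sigma$ and $\tau$ from Lemma 2.

The tensors $L(r)=L(r;u^2)$ are positive definite for all real $r$. The tensors $L(t\rho_1)$ and $L(t\rho_2)$ are proportional for $t$ near $1$, and hence for all real $t$ by analyticity. So $L(r)$ is proportional to $L((\rho_1/\rho_2)^nr)$ for every $n$, and therefore to $L(0)$. A Fourier transformation in $r$ now gives
$$T_{\nu_a}(\Sigma;p)=c_a(\Sigma)\,T_{\nu_0}(\Sigma;p)\qquad(p\in P_2,\ \Sigma\in O),$$
with a smooth scalar function $c_a$.

Abbreviate $T(p)=T_{\nu_0}(\Sigma;p)$ and differentiate. By Eq. (6), $T(p)\,\partial_qc_a$ depends only on $pq$. Exchanging $p$ and $q$ shows that $\partial_qc_a=\beta\,T(q)$ for some scalar $\beta$. Comparing the pairs $(\theta_1^2,\theta_2^2)$ and $(\theta_1\theta_2,\theta_1\theta_2)$ then gives
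$$\beta\,\big[T(\theta_1^2)\,T(\theta_2^2)-T(\theta_1\theta_2)^2\big]=0 .$$
Since $T$ is integration against a positive function on the sphere, the bracket is positive. Thus $\beta=0$, and $c_a$ is constant on $O$.

For $p=|\theta|^2$, the function $h_p$ is a positive constant. Lemma 3 with $\ell=0$, applied to $\nu_a-c_a\nu_0$, yields
$$\mathbb E[e^{iaX}\cos(b\cdot V)]=c_a\,\mathbb E\cos(b\cdot V).$$
Setting $b=0$ gives $c_a=\mathbb Ee^{iaX}$. We differentiate twice at $b=0$ and use the uniqueness of Fourier transforms in $a$. For all measurable $f\ge0$, this gives
$$\mathbb E[f(X)|V|^2]=\mathbb Ef(X)\;\mathbb E|V|^2.\tag{7}$$

*All moments are finite.* Suppose that $\mathbb E|X|^m<\infty$, as is true for $m=2$. Put $r=1+m/2$ and $S=\operatorname{sgn}(F_\phi)|F_\phi|^r$. By Eq. (7), $\nabla S(0)\in L^2(\mathbb P)$, so the $L^2$ norm of $S(y)-S(0)$ is $O(|y|)$.

Choose $\eta\in\mathcal S$ with $\hat\eta=1$ on the support of $\hat\phi$. Since $\int\eta=0$,
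$$X=\int\eta(y)\,\big(F_\phi(-y)-F_\phi(0)\big)\,dy .$$
Jensen's inequality and $|x-x'|^r\le2^{r-1}\big|\operatorname{sgn}(x)|x|^r-\operatorname{sgn}(x')|x'|^r\big|$ give
$$|X|^r\le\text{const}\int|\eta(y)|\,|S(-y)-S(0)|\,dy\in L^2(\mathbb P).$$
Hence $\mathbb E|X|^{m+2}<\infty$, and induction gives all moments.

Now fix $\phi_0\in U\cap\mathcal S$. For any $\phi\in\mathcal S$, the filter $\phi_0+\varepsilon\phi$ lies in $U$ for small $\varepsilon$. So $F_\phi(0)$ has all moments for every $\phi\in\mathcal S$, and so do the derivatives of $F_\phi$. Equation (7) with $f(x)=x^m$ is a polynomial identity in $\varepsilon$. Its top coefficient shows that it holds for every $\phi\in\mathcal S$.

*Heat flow.* Let $X_t$ and $V_t$ belong to the filter with transform $e^{-t|k|^2}\hat\phi$. This is the convolution of $\phi$ with the kernel whose transform is $e^{-t|k|^2}\hat\eta$. That kernel is differentiable in $t$ and tends to $0$ in $L^1(\mathbb R^d)$. Hence $X_t$ is differentiable and tends to $0$ in every $L^m(\mathbb P)$. Integration by parts, justified by stationarity, gives
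$$\frac d{dt}\mathbb EX_t^m=-m(m-1)\,\mathbb E[X_t^{m-2}|V_t|^2]=\binom m2\,\mathbb EX_t^{m-2}\,\frac d{dt}\mathbb EX_t^2 .$$
We integrate from $t=\infty$ and use induction on $m$. The odd moments vanish, and $\mathbb EX_t^{2m}=(2m-1)!!\,(\mathbb EX_t^2)^m$. Thus $F_\phi(0)$ is normal for all $\phi\in\mathcal S$. By density, $F$ is Gaussian.

### 4.2. Rank three at one threshold

Assume (R3), and fix $\phi\in U\cap\mathcal S$. By Lemma 2, $L(r;H)=0$ for $r$ near $\rho_3\neq0$, and hence for all $r$. A Fourier transformation in $r$ gives
$$\int\mathbb E\tilde H(v+W_\Sigma)\,\nu_a(dv)=0\qquad(\Sigma\in O).$$
By Lemma 3 with $\ell=3$, the pairs $(X,V)$ and $(X,-V)$ have the same distribution.

Let $\mathcal U=\{t\hat\phi:t>0,\ \phi\in U\cap\mathcal S\}$, which is relatively open among the transforms of $\mathcal S$. We have shown that
$$\chi\big((1+ib\cdot k)f\big)=\chi\big((1-ib\cdot k)f\big)\qquad(f\in\mathcal U,\ b\in\mathbb R^d).$$
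With $\alpha_b=e^{2i\arctan(b\cdot k)}$, this means that $\chi(\alpha_bg)=\chi(g)$ whenever $g/(1-ib\cdot k)\in\mathcal U$.

Fix $g\in\mathcal U$ and a unit vector $e$. For small $s$ and $t$, it follows that
$$\chi(\alpha_{te}\alpha_{se}^{-1}g)=\chi(\alpha_{se}^{-1}g)=\chi(g).$$
Differentiating in $t$ at $t=s$ yields
$$\mathbb E\big[e^{iZ(g)}Z(i\vartheta g)\big]=0\tag{8}$$
for $\vartheta=(e\cdot k)/(1+s^2(e\cdot k)^2)$. An expansion in $s$ gives Eq. (8) for all odd powers of $e\cdot k$, and these span the odd polynomials. Since $g$ has compact support, the Weierstrass theorem extends Eq. (8) to every real, odd, continuous $\vartheta$.

For smooth $\vartheta$ and small $\varepsilon$, we have $e^{i\varepsilon\vartheta}g\in\mathcal U$. Insert this function into Eq. (8) and differentiate at $\varepsilon=0$. Both factors are differentiable in $L^2(\mathbb P)$, so
$$\mathbb E\big[e^{iZ(g)}\big(iZ(i\vartheta g)^2-Z(\vartheta^2g)\big)\big]=0 .$$
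Choose $\vartheta=2\sin(k\cdot y)$, and write $Y(y)=Z(e^{ik\cdot y}g)$ for the filtered field. Then
$$\mathbb E\Big[e^{iY(0)}\Big(i\big(Y(y)-Y(-y)\big)^2-2Y(0)+Y(2y)+Y(-2y)\Big)\Big]=0 .$$

We average over $y$ with the weight $\omega_R$. By Eq. (1), the averages of $Y(\pm y)^2$ tend to $\|g\|^2$, and those of $Y(\pm2y)$ tend to $0$. Appendix B shows that
$$\int\omega_R(y)\,Y(y)Y(-y)\,dy\to0\quad\text{in }L^1.\tag{9}$$
What remains is
$$\mathbb E[Z(g)e^{iZ(g)}]=i\|g\|^2\chi(g).$$
Since $\mathcal U$ is a cone, we may replace $g$ by $tg$ and obtain $\frac d{dt}\chi(tg)=-t\|g\|^2\chi(tg)$ for $t>0$. Thus $Z(g)$ is normal for all $g\in\mathcal U$. By Lemma 4, $F$ is Gaussian.

### 4.3. Rank four predicted from rank two

Fix $\phi\in U\cap\mathcal S$. For (R4\*), let $\nu$ be the law of $V$. For (R4) under (A3), fix $\tau\in I$ and let
$$\nu(dv)=\mathbb E[\gamma_\tau(\rho_4-X);V\in dv].$$
In both cases, $\nu$ is a non-zero positive measure that does not depend on $\Sigma$. By Lemma 2, each $\Sigma\in O$ has a matrix $A=A(\Sigma)\ge0$ such that the tensor of rank four in Eq. (5) equals $M_4(A)$. Its trace is positive definite, which forces $A>0$. Hence
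$$T_\nu(\Sigma;p)=\sqrt{2/\pi}\int_{\mathbb S^{d-1}}p(\theta)\sqrt{A[\theta]}\,d\theta\qquad(p\in P_4).\tag{10}$$

As in [5, 6], the inversion rests on convexity. The map $A\mapsto\int\theta\theta^{T}\sqrt{A[\theta]}\,d\theta$ is the gradient of $\frac23\int A[\theta]^{3/2}d\theta$, whose Hessian is positive definite for $A>0$. It is therefore a diffeomorphism onto an open set. Equation (10) with $p\in|\theta|^2P_2$ shows that $A(\Sigma)$ is unique and smooth.

Let $D:P_2\to P_2$ be the derivative of $A$ at $\Sigma$, and put $\varrho(\theta)=(2\pi A[\theta])^{-1/2}>0$. By Eqs. (6) and (10),
$$\int p\,q\,\lambda_\nu\,d\theta=\int p\,(Dq)\,\varrho\,d\theta\qquad(p\in P_4,\ q\in P_2).\tag{11}$$

*The derivative is a multiple of the identity.* Let $l_1,l_2,l_3\in P_1$ and $f\in P_3$. The pairs $(p,q)=(fl_1,l_2l_3)$ and $(fl_2,l_1l_3)$ have the same product, so
$$\int f\,\big[l_1D(l_2l_3)-l_2D(l_1l_3)\big]\,\varrho\,d\theta=0 .$$
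The bracket is itself a cubic form. Choosing it as $f$ gives the polynomial identity
$$l_1D(l_2l_3)=l_2D(l_1l_3).$$
With $l_1=\theta_1$ and $l_2=\theta_2$, we see that $\theta_1$ divides $D(\theta_1l)$ for each $l\in P_1$. Write $D(\theta_1l)=\theta_1E(l)$ with $E(l)\in P_1$. The identity then gives $D(l'l)=l'E(l)$ for all $l'\in P_1$, and so $l'E(l)=lE(l')$. This forces $E(l)=cl$ for a scalar $c$. Hence $D=c(\Sigma)\,\mathrm{Id}$.

Consequently, each entry of $A$ depends only on the corresponding entry of $\Sigma$, and $c$ is its derivative. Since there are at least two independent entries, $c$ is constant on $O$. Equation (11) with $p=|\theta|^4$ and $q=|\theta|^2$ shows that $c>0$.

*The measure $\nu$ has a Gaussian even part.* Fix $\Sigma_1\in O$. For small $\Sigma'>0$, Eq. (10) with $p=|\theta|^4$ reads
$$\int\mathbb E|v+W_{\Sigma_1+\Sigma'}|\,\nu(dv)=\mathbb E|W_{A(\Sigma_1)+c\Sigma'}|=\sqrt c\;\mathbb E|W_{A(\Sigma_1)/c+\Sigma'}| .$$
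Apply Lemma 3 with $\ell=0$ to $\nu*\mathcal N(0,\Sigma_1)-\sqrt c\,\mathcal N(0,A(\Sigma_1)/c)$. With $B=A(\Sigma_1)/c-\Sigma_1$, we obtain
$$\int\cos(b\cdot v)\,\nu(dv)=\sqrt c\,e^{-B[b]/2}.\tag{12}$$

For (R4\*), the function $f(b)=\mathbb E\cos(b\cdot V)$ therefore satisfies $f(2b)=f(b)^4$. For (R4), set
$$f_\tau(b)=\mathbb E\big[e^{-(\rho_4-X)^2/(2\tau)}\cos(b\cdot V)\big].$$
Equation (12) gives $f_\tau(2b)f_\tau(0)^3=f_\tau(b)^4$ for $\tau\in I$. Both sides are analytic in $\tau>0$, so we may let $\tau\to\infty$. This again yields $f(2b)=f(b)^4$.

In both cases, the classical iteration gives
$$f(b)=f(2^{-n}b)^{4^n}\to\exp\big(-\tfrac12\mathbb E(b\cdot V)^2\big).$$
Thus $i(b\cdot k)\hat\phi$ is good for all $b$ and all $\phi\in U\cap\mathcal S$.

Since $\mu(\{0\})=0$, Fubini's theorem provides a vector $b$ with $\mu(b^\perp)=0$. The space $\mathcal E=\{i(b\cdot k)\hat\phi:\phi\in\mathcal S\}$ is then dense in $\mathcal H$. By Lemma 4, $F$ is Gaussian. This completes the proof of the theorem. ∎

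## 5. Conclusion and outlook to a detection from one sample

The model-free relations of [1] characterize Gaussian fields, and each of them does so on its own. For a non-Gaussian field, the filters that violate a given relation are dense. In particular, for every $\varepsilon>0$, there is a violating filter with $\mathbb E(F_\phi(0)-F(0))^2<\varepsilon$.

**Role of the assumptions.** Let $G$ be a centered stationary Gaussian field with a spectral density.

- *Ergodicity is needed.* If $a>0$ is an independent, non-constant, square-integrable amplitude, then $aG$ is not Gaussian. By Eq. (4), it satisfies all relations for all filters.
- *The excluded thresholds are true exceptions.* The field $F=G^3$ has the same law as $-F$, so $w^s_\phi(-\rho)=(-1)^sw^s_\phi(\rho)$. It satisfies (R3) at $\rho_3=0$ and (R2) for $\rho_1=-\rho_2$.
- *Atoms must be excluded for (R3).* Consider a finite sum of plane waves with independent uniform phases and rationally independent wave vectors. It is ergodic and non-Gaussian. All its filtered versions are invariant in law under $x\mapsto-x$, so their odd tensors vanish.
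- *Some spectral non-degeneracy is needed.* A field that depends only on $x_1$ satisfies (R2), (R4) and (R4\*) trivially.

We do not know whether (A2) suffices for (R4). Monochromatic waves, for which (A3) fails, are covered by the other three relations.

**A statistic that detects every alternative.** Fix kernels $\phi_1,\phi_2,\ldots\in C_c^\infty(\mathbb R^d)$ that are dense in the Sobolev space $W^{1,1}$. They do not depend on $F$. In the ball $\Omega_R$ of radius $R$, measure the threshold-integrated MTs of one realization,
$$\bar w_j(R)=\frac1{|\Omega_R|}\int_{\Omega_R}\frac{(\nabla F_{\phi_j})^4}{|\nabla F_{\phi_j}|^3}\,dx,$$
and set
$$\Delta_R=\sum_j2^{-j}\min\big\{1,\operatorname{dist}(\bar w_j(R),\mathcal G)\big\}.$$

**Corollary.** *Under (A1) and (A2), $\Delta_R$ converges almost surely to a constant. This constant is zero if and only if $F$ is Gaussian.*

*Proof.* By the pointwise ergodic theorem, $\bar w_j(R)\to w^4_{\phi_j}(*)$ almost surely. For Gaussian $F$, all these limits lie in $\mathcal G$.

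Conversely, suppose they all lie in $\mathcal G$. The map $v\mapsto v^4/|v|^3$ is Lipschitz, and $\mathbb E|\nabla F_\phi(0)|\le\mathbb E|F(0)|\int|\nabla\phi|$. Hence $w^4_\phi(*)$ is continuous in $\phi\in W^{1,1}$. Every filter belongs to $W^{1,1}$, and $\mathcal G$ is closed. So (R4\*) holds for all filters, and the theorem applies. ∎

The corollary settles which alternatives the comparison of ranks two and four can detect. It gives no critical values for a finite window, and it does not identify the most sensitive filter. Both questions require quantitative assumptions on the decay of correlations.

## Appendix A. Imitating Gaussian noise by a filter

We prove Proposition 1. Constants $K$ may depend on $\phi$, $\psi$ and $d$, but not on $R$. The weights satisfy
$$\omega_R(z-y)\le(1+|y|/R)^{2d+2}\,\omega_R(z).\tag{13}$$
In particular, $|\kappa|*\omega_R\le K_\kappa\,\omega_R$ for every Schwartz function $\kappa$.

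**Step 1: a random filter.** Let $\xi$ be a Gaussian white noise on $\mathbb R^d$, independent of $F$, and put
$$\Gamma_R(y)=\int\psi(y-z)\sqrt{\omega_R(z)}\,\xi(dz).$$
By Eq. (13), $(\mathbb E\Gamma_R(y)^2)^{1/2}\le K\sqrt{\omega_R(y)}$, which is integrable. This justifies the stochastic Fubini theorem. It follows that $\Gamma_R$ is almost surely a filter, and that
$$\Xi_R(x):=(F*\Gamma_R)(x)=\int F_\psi(x-z)\sqrt{\omega_R(z)}\,\xi(dz).$$
In particular, $\mathbb E\|\Gamma_R\|^2=\tau$. Given $F$, the field $\Xi_R$ is centered Gaussian with covariance
$$\int F_\psi(x-z)F_\psi(x'-z)\,\omega_R(z)\,dz .$$
By Eq. (1), this converges in $L^1$ to $C(x-x')$, where $C$ is the covariance of $F_\psi$. The same holds for its derivatives.

Let $Y_R=F_\phi+\Xi_R$. Let $Y=F_\phi+G$, where $G$ is an independent centered Gaussian field with covariance $C$. By Eq. (3), $\mathbb EN_\rho(Y;h)=L(\rho;h)$.

**Step 2: convergence for typical noise.** Build $Y'_R$ and $\Xi'_R$ from an independent copy $F'$ of $F$ and the same $\xi$. Given $(F,F')$, the fields $\Xi_R$ and $\Xi'_R$ are jointly Gaussian. Their cross-covariance has mean square
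$$\iint\omega_R(z)\omega_R(z')\,C(z-z')^2dz\,dz',$$
which tends to zero by Eq. (2). Conditional characteristic functions thus show that the finite-dimensional distributions of $(Y_R,Y_R')$ converge to those of two independent copies of $Y$.

The second moments of all derivatives of $Y_R$ are independent of $R$. The compact Sobolev embedding therefore gives tightness in $C^1(Q)$. Write $\mathbb E_F$ for the expectation at fixed $\xi$. For bounded continuous $\Theta$ on $C^1(Q)$, the first two moments of $\mathbb E_F\Theta(Y_R)$ are $\mathbb E\Theta(Y_R)$ and $\mathbb E[\Theta(Y_R)\Theta(Y_R')]$. Hence
$$\mathbb E_F\Theta(Y_R)\to\mathbb E\Theta(Y)\quad\text{in }L^2(\xi).$$

For $h\ge0$, the functional $N_\rho(\cdot\,;h)$ is lower semicontinuous on $C^1(Q)$. Indeed, by the implicit function theorem, every compact piece of a regular level set persists under small perturbations, with nearly the same area and normals. So the functional is an increasing limit of bounded continuous ones. It follows that
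$$\mathbb E\big(L(\rho;h)-\Psi_{\phi+\Gamma_R}(\rho;h)\big)^+\to0\qquad(h\ge0).\tag{14}$$

**Step 3: no surface is lost in the limit.** We claim that
$$\limsup_{R\to\infty}\mathbb EN_\rho(Y_R;1)\le L(\rho;1).\tag{15}$$
For $\rho=*$, this holds because $|\nabla Y_R(0)|$ converges in law and is bounded in $L^2$.

Let $\rho$ be real. Given $F$, denote the variance of $\Xi_R(0)$ by $\tau_R$ and the covariance matrix of $\nabla\Xi_R(0)$ by $\Sigma_R$. We have $\tau_R>0$ almost surely, since the invariant event $F_\psi\equiv0$ has probability zero. Put
$$J_R(r)=\gamma_{\tau_R}(r-X)\;\mathbb E\big[|V+\nabla\Xi_R(0)|\;\big|\;F,\ \Xi_R(0)=r-X\big].$$
Gaussian regression shows that $J_R$ is continuous in $r$. Together with $\gamma_1(x)(1+|x|)\le1$, it gives
$$J_R(r)\le\frac{|V|+\sqrt{\operatorname{tr}\Sigma_R}}{\sqrt{\tau_R}}.\tag{16}$$

We next bound the right side in $L^2$, uniformly in $R$. Both $\nabla F_\psi$ and $\nabla F_\phi$ are convolutions of $F_\psi$ with Schwartz functions. For $\nabla F_\phi$, this uses that $\hat\psi\neq0$ on the support of $\hat\phi$. The Cauchy–Schwarz inequality and Eq. (13) give
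$$\operatorname{tr}\Sigma_R\le K\tau_R,\qquad(|\nabla F_\phi|^2*\omega_R)(0)\le K\tau_R .$$
The stationary field $\tau_R(x)=(F_\psi^2*\omega_R)(x)$ has $\tau_R(0)=\tau_R$. For $|x|\le R$, Eq. (13) gives $\tau_R(x)\ge2^{-2d-2}\tau_R$, and also $\omega_R(x)\ge1/(K|\Omega_R|)$. By stationarity,
$$\mathbb E\frac{|V|^2}{\tau_R}=\mathbb E\,\frac1{|\Omega_R|}\int_{\Omega_R}\frac{|\nabla F_\phi(x)|^2}{\tau_R(x)}\,dx\le K\,\mathbb E\frac{(|\nabla F_\phi|^2*\omega_R)(0)}{\tau_R}\le K^2 .$$
Thus the right side of Eq. (16) is bounded in $L^2$.

Lower semicontinuity and the coarea formula give
$$N_\rho(f;1)\le\liminf_{\varepsilon\downarrow0}\frac1{2\varepsilon}\int_Q\mathbf 1\{|f-\rho|<\varepsilon\}\,|\nabla f|\,dx .$$
The field $Y_R$ is stationary, since it is stationary for each fixed $\xi$. By Fatou's lemma and dominated convergence,
$$\mathbb EN_\rho(Y_R;1)\le\liminf_{\varepsilon\downarrow0}\frac1{2\varepsilon}\,\mathbb E\int_{\rho-\varepsilon}^{\rho+\varepsilon}J_R(r)\,dr=\mathbb EJ_R(\rho).$$
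By Step 1, $\tau_R\to\tau$ and $\Sigma_R\to\Sigma$ in probability, and the conditional covariance of $\Xi_R(0)$ and $\nabla\Xi_R(0)$ tends to zero. Therefore
$$J_R(\rho)\to\gamma_\tau(\rho-X)\,\mathbb E\big[|V+W_\Sigma|\,\big|\,F\big]$$
in probability. Uniform integrability gives $\mathbb EJ_R(\rho)\to L(\rho;1)$, which proves Eq. (15).

**Step 4: choice of the filters.** For $0\le h\le1$, apply Eq. (14) to $h$ and to $1-h$, and combine the results with Eq. (15). This gives
$$\mathbb E\big|\Psi_{\phi+\Gamma_R}(\rho;h)-L(\rho;h)\big|\to0 .$$
By linearity, the same holds for every continuous $h$, including $h=1$. By Markov's inequality, $\|\Gamma_R\|^2\le2\tau$ with probability at least $1/2$. For large $R$, we can therefore choose a realization with this property for which all the finitely many errors are small. The corresponding filters $\phi+\Gamma_R$ form the required sequence. ∎

## Appendix B. Two auxiliary calculations

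**Proof of Lemma 3.** Differentiate the hypothesis along $\Sigma+s\,\mathrm{Id}$. By the heat equation, the hypothesis also holds with $\tilde h$ replaced by its distributional Laplacian,
$$\Delta\tilde h(v)=(1-\ell)(\ell+d-1)\,h(v)\,|v|^{-\ell-1}.$$
This function is locally integrable because $d\ge2$.

For $0<\alpha<d$, the Fourier transform of $h(v)|v|^{-\ell-d+\alpha}$ is a non-zero multiple of $h(k)|k|^{-\ell-\alpha}$ [15, Ch. III, §3.3]. With $\alpha=d-1$, we obtain
$$\int h(k)\,|k|^{1-d-\ell}\,\hat\nu(k)\,e^{-\Sigma[k]/2}\,dk=0$$
on an open set of matrices $\Sigma$.

Further derivatives in $\Sigma$ show that the integrand is orthogonal to all even polynomials. Its even part therefore has only vanishing moments. That part has Gaussian tails, so it is zero. Hence $h(k)\big(\hat\nu(k)+(-1)^\ell\hat\nu(-k)\big)=0$. The claim follows because $\hat\nu$ is continuous and $h\ne0$ on a dense set. ∎

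**Proof of Eq. (9).** We use van der Corput's method. Let $Y_M$ be $Y$ truncated at $\pm M$. Let $\sigma$ be the $L^2$ norm of $Y(0)$, and $\varepsilon_M$ that of $Y(0)-Y_M(0)$. Put
$$v_y=Y_M(y)Y_M(-y),\qquad C_M(z)=\mathbb E[Y_M(z)Y_M(0)].$$
Then $\mathbb E|Y(y)Y(-y)-v_y|\le2\sigma\varepsilon_M$. Likewise, $|C_M-C|\le2\sigma\varepsilon_M$, where $C$ is the covariance of $Y$.

For fixed $T$, the $L^1$ distance between $\omega_R$ and $\omega_R*\omega_T$ tends to zero. Since $v_y$ is bounded, we may replace it in the average by $\int\omega_T(z)v_{y+z}\,dz$.

The product $v_{y+z}v_{y+z'}$ consists of a factor located near $y$ and a factor located near $-y$. By stationarity and Eq. (1),
$$\int\omega_R(y)\,\mathbb E[v_{y+z}v_{y+z'}]\,dy\to C_M(z-z')^2 .$$
Jensen's inequality now gives
$$\limsup_{R\to\infty}\mathbb E\Big(\int\omega_R(y)v_y\,dy\Big)^2\le\iint\omega_T(z)\omega_T(z')\,C_M(z-z')^2dz\,dz' .$$
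By Eq. (2), the upper limit of the right side as $T\to\infty$ is at most $(2\sigma\varepsilon_M)^2$. The upper limit of the $L^1$ norm in Eq. (9) is thus at most $4\sigma\varepsilon_M$, which tends to zero as $M\to\infty$. ∎
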